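\documentclass[11pt,a4paper]{amsart}
\usepackage{hyperref,amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=32mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{On the Asymptotic Connectivity of Visibility Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two points of a finite planar set are adjacent in its visibility graph when no third point of the set lies between them. Payne, P\'or, Valtr and Wood proved that a non-collinear visibility graph with minimum degree $\delta$ has vertex-connectivity at least $\frac{\delta}{2}+1$. They conjectured the bound $\frac{2\delta+1}{3}$, which would be tight.

We prove this conjecture asymptotically, with no restriction on collinearities: the vertex-connectivity is at least $\frac23\delta-O(\delta/\log\delta)$. We also obtain the bound $\frac{4\delta+5}{7}$ for every $\delta\geq2$. Finally, we prove the exact conjectured bound when the two sides of a minimum vertex cut are separated by a line, and when at most two lines contain five or more vertices.
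\end{abstract}

\maketitle

\section{Introduction}

The \emph{visibility graph} of a finite set $P\subset\mathbb{R}^2$ is the graph on $P$ in which $v$ and $w$ are adjacent whenever the open segment $vw$ misses $P$. It is \emph{non-collinear} if no line contains $P$, and in that case every vertex has degree at least $2$. We write $\kappa$ for the vertex-connectivity of a graph and $\delta$ for its minimum degree, so that $\kappa\leq\delta$.

This paper concerns how small $\kappa$ can be in terms of $\delta$. Payne, P\'or, Valtr and Wood \cite{PPVW} proved that $\kappa\geq\frac{\delta}{2}+1$ for non-collinear visibility graphs, and that $\kappa\geq\frac{2\delta+1}{3}$ if no five vertices are collinear. They conjectured that the second bound always holds; see also the survey \cite[Conjecture~6]{GG}. They also presented examples with $\kappa=\frac{2\delta+1}{3}$ for infinitely many $\delta$, including a construction of Alperin, Buhler, Chalcraft and Rosenberg. We know of no later improvement of the factor $\frac12$.

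Our main result is that every visibility graph with $\delta\geq2$ satisfies
\[
\kappa\geq\frac{2\delta}{3}-O\Big(\frac{\delta}{\log\delta}\Big)
\]
(Theorem~\ref{main}). By the examples just mentioned, the factor $\frac23$ is optimal. We complement this with the bound $\kappa\geq\frac{4\delta+5}{7}$ for all $\delta\geq2$ (Theorem~\ref{explicit}), and with two further cases of the exact conjecture (Theorem~\ref{exact}). We do not prove the exact conjecture in general.

The proofs are about two-coloured point sets. Throughout, $A$ and $B$ are disjoint finite sets in the plane, regarded as colour classes. An \emph{$AB$-segment} is an open segment with one end in $A$ and the other in $B$; it may pass through other points. A set $C$ disjoint from $A\cup B$ \emph{blocks} $(A,B)$ if it meets every $AB$-segment. As in \cite{PPVW}, the \emph{bivisibility graph} $\B(A,B)$ has vertex set $A\cup B$, and its edges are the $AB$-segments that miss $A\cup B$. The vertices of a visibility graph along any segment form a path, which gives the following starting point, also taken from \cite{PPVW}.

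\begin{observation}\label{obs}
Suppose the vertices of a visibility graph are partitioned into $A$, $B$ and $C$, with no edge between $A$ and $B$. Then $C$ blocks $(A',B')$ for all $A'\subseteq A$ and $B'\subseteq B$. In particular, every family of pairwise disjoint $AB$-segments has at most $|C|$ members.
\end{observation}

If $|A|=|B|=n$ and $A\cup B$ is in general position, then there are $2n-1$ disjoint $AB$-segments. With collinearities there may be only $n+1$. We first show that the whole deficit can be charged to the sides of the convex hull that contain several points of each colour (Theorem~\ref{noncrossing}). A vertex on the worst side has small degree, and this pays for two sides. The remaining sides are handled using segments that do cross. Our key lemma says that three sides, each with $k$ points of each colour, force $\Omega(k^{36/35})$ blocking points (Lemma~\ref{three}). So every side but two contributes little, and a harmonic weighting shows that these sides also contribute little in total (Lemma~\ref{harmonic}).

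Several ideas come from earlier work. Theorem~\ref{noncrossing} uses a joining lemma from \cite{PPVW}. The principle that a line with many points is compensated for by extra segments nearby goes back to Ungar \cite{Ungar} and to Pach, Pinchasi and Sharir \cite{PPS1,PPS2}; the paper \cite{PPS2} applies it to two sets separated by a line. The key lemma is a statement of sum-product type. It was prompted by Elekes's work on rich lines in grids \cite{Elekes}, and its proof uses nearby elements in the manner of Solymosi \cite{Solymosi}. P\'or and Wood \cite{PW} had suggested that sum-product estimates might bear on blocking problems. The harmonic weighting is the known argument for points in convex position; see \cite{Matousek,DPT}, and \cite{Soberon} for a recent use.

\section{Non-crossing Subgraphs of Bivisibility Graphs}

A \emph{non-crossing geometric graph} is a plane graph with straight edges. It is \emph{properly coloured} if each edge joins $A$ to $B$. We need the following result.

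\begin{lemma}[Payne, P\'or, Valtr and Wood \cite{PPVW}]\label{join}
Suppose that two properly coloured non-crossing geometric graphs have disjoint convex hulls, that each has an edge, and that their vertices do not all lie on one line. Then an edge can be added between them so that the resulting graph is properly coloured and non-crossing.
\end{lemma}

Give the points of $A$ the sign $+1$ and those of $B$ the sign $-1$. A non-empty subset of $A\cup B$ is \emph{balanced} if its signs sum to zero. A \emph{bar} is a balanced collinear set that, when read along its line, has no balanced proper initial part. All partial sums of a bar except the last have the same sign, so the two ends of a bar have different colours. A \emph{split} of a balanced set is a partition into two balanced sets with disjoint convex hulls. By a \emph{side} of a convex polygon we mean a maximal segment in its boundary.

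\begin{lemma}\label{split}
Every non-collinear balanced set $S$ has a split in which each part is either non-collinear or a bar.
\end{lemma}

\begin{proof}
We first find some split.

\emph{Case (i)} All corners of $\conv(S)$ have the same sign, say $+1$. Order $S$ by a linear function that is injective on $S$. The first and last points are corners, so the first partial sum is $1$ and the penultimate one is $-1$. Some partial sum in between is zero, and this gives a split.

\emph{Case (ii)} Some side $\sigma$ has ends $a\in A$ and $b\in B$. By symmetry, assume that the signs in $S\cap\sigma$ have sum at most zero. Reading from $a$, we find a balanced initial part $S_1$ of $S\cap\sigma$, and $S_1\neq S$ since $S$ is not collinear. The set $\conv(S\setminus S_1)$ meets $\sigma$ only in the convex hull of $(S\cap\sigma)\setminus S_1$. It is therefore disjoint from $\conv(S_1)$, and again we have a split.

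Now let $\{S_1,S_2\}$ be a split. We are done unless one part, say $S_1$, is collinear but not a bar. In that case order $S$ by a linear function, injective on $S$, for which $S_1$ comes first. The shortest balanced initial part $S_0$ is a bar and is a proper subset of $S_1$. The set $S\setminus S_0$ contains at least two points on the line of $S_1$, and every point of $S$ off that line. Hence it is non-collinear, and $\{S_0,S\setminus S_0\}$ is the required split.
\end{proof}

\begin{lemma}\label{skeleton}
Let $S$ be a bar or a non-collinear balanced set. Then $S$ can be partitioned into bars whose convex hulls $e_1,\dots,e_m$ are pairwise disjoint, such that some properly coloured non-crossing tree on the $2m$ ends of the bars has $e_1,\dots,e_m$ among its edges.
\end{lemma}

\begin{proof}
Use induction on $|S|$. For a bar, take a single edge. Otherwise apply induction to the two parts given by Lemma~\ref{split}. Each of the two trees has the same convex hull as its part. Thus the hulls of the trees are disjoint and their vertices are not all collinear, so Lemma~\ref{join} joins them into one tree.
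\end{proof}

Suppose that $A\cup B$ is not collinear, and let $\sigma$ be a side of $\conv(A\cup B)$. The \emph{weight} of $\sigma$ is the largest integer $k$ such that $\sigma$ contains at least $k+1$ points of each colour, and its relative interior contains at least $k$ points of each colour. A side with only one colour has weight $0$.

\begin{theorem}\label{noncrossing}
Suppose that $|A|=|B|=n$ and that $A\cup B$ is not collinear. Let $W$ be the total weight of the sides of $\conv(A\cup B)$. Then there are at least $2n-1-W$ pairwise disjoint $AB$-segments. Consequently $\B(A,B)$ has a non-crossing subgraph with at least this many edges.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{skeleton} to $A\cup B$, obtaining segments $e_1,\dots,e_m$ and a tree $T$. The relative interior of $e_i$ contains the same number $d_i$ of points of each colour, and $n=m+\sum_i d_i$. Extend $T$ to a triangulation, with vertex set $V(T)$, of the polygon $Q:=\conv(V(T))=\conv(A\cup B)$.

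For each $i$ and each triangle having $e_i$ as an edge, join the opposite corner of the triangle to the $d_i$ points inside $e_i$ whose colour differs from its own. These $AB$-segments are pairwise disjoint and lie in the interior of the triangle. No triangle is used twice, because two edges of a triangle meet whereas the $e_i$ do not. Thus the new segments and the $2m-1$ open edges of $T$ are pairwise disjoint.

The edge $e_i$ is in one triangle if it lies in the boundary of $Q$, and in two otherwise. So the number of segments is
\[
2m-1+2\sum_i d_i-\sum_{e_i\subset\partial Q}d_i=2n-1-\sum_{e_i\subset\partial Q}d_i .
\]
Consider a side $\sigma$ containing at least one $e_i$, and let $k:=\sum_{e_i\subseteq\sigma}d_i$. The inner points of these bars give $k$ points of each colour in the relative interior of $\sigma$, and their ends give a further point of each colour. Hence $k$ is at most the weight of $\sigma$, which proves the first claim. The second follows because every $AB$-segment contains an edge of $\B(A,B)$.
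\end{proof}

The bound can be attained with $W>0$. Let $A=\{(-i,\pm1):1\leq i\leq k+1\}$ and $B=\{(i,\pm1):1\leq i\leq k+1\}$. Then $2n-1-W=2k+3$, and $(A,B)$ is blocked by $(0,\pm1)$ together with $2k+1$ points on the horizontal axis.

\section{A Key Lemma}

In the last example two sides have weight $k$, and $O(k)$ points suffice for blocking. We now show that this cannot happen with three sides. The reason is the following arithmetic fact, in which $X^{-1}$ denotes $\{1/x:x\in X\}$.

\begin{lemma}\label{grids}
There is an absolute constant $c_0>0$ with the following property. Let $X,Y,Z,Z'$ be sets of $k$ positive reals each. If each of the grids
\[
X\times Y,\qquad X^{-1}\times Z,\qquad Y^{-1}\times Z'
\]
can be covered by $m$ lines of negative slope, then $m\geq c_0k^{36/35}$.
\end{lemma}

\begin{proof}
For a triple $T=\{x_1<x_2<x_3\}$ of positive reals, let $\rho(T):=\frac{x_3-x_2}{x_2-x_1}$. A decreasing affine map replaces $\rho$ by its reciprocal, and a direct calculation gives
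\begin{equation}\label{ratio}
\rho(T)\,\rho(T^{-1})=x_3/x_1 .
\end{equation}

Fix a covering of each grid. A covering line contains at most $k$ points of its grid, so $K:=m/k\geq1$. Let $r:=\lceil256K^3\rceil\leq257K^3$. If $r>k$ then $K\geq(k/257)^{1/3}$ and we are done. Otherwise let $g:=\lfloor k/r\rfloor$, so that
\[
gr\leq k\leq2gr\qquad\text{and}\qquad m\leq2Kgr .
\]
Keep only the smallest $gr$ elements of each of the four sets, and divide them into $g$ \emph{windows} of $r$ consecutive elements. This divides each grid into $g^2$ \emph{cells} of $r^2$ points. Along a line both window indices are monotone, so a line meets fewer than $2g$ cells. Hence each grid has at most $2gm$ incidences between covering lines and cells.

\emph{Step 1: choosing good triples.} For some window $J$ of $Z$ we have $\sum_I m_I\leq2m$, where $I$ ranges over the windows of $X$ and $m_I$ is the number of covering lines that meet the cell $I^{-1}\times J$. For each $I$, choose a line containing at least $r^2/m_I$ points of this cell. Let $I'\subseteq I$ consist of the reciprocals of the first coordinates of these points, and let $X':=\bigcup_I I'$. By the Cauchy--Schwarz inequality,
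\[
|X'|\geq r^2\sum_I\frac1{m_I}\geq\frac{r^2g^2}{2m}\geq\frac{gr}{4K}.
\]
Call a triple $T\subseteq X$ \emph{good} if it is contained in a single set $I'$. There are at most $gr^3\leq kr^2$ good triples. If $T$ is good then a decreasing affine map takes $T^{-1}$ into the fixed set $J$. So $\rho(T^{-1})$ takes at most $r^3$ values on good triples.

Using the grid $Y^{-1}\times Z'$, define $Y'$ and the good triples of $Y$ in the same way. They satisfy the same bounds.

\emph{Step 2: there are many matches.} Regard the lines covering $X\times Y$ as decreasing affine maps. A \emph{match} is a pair $(T,U)$ of good triples, from $X$ and $Y$ respectively, such that one of these lines maps $T$ onto $U$. A match determines its line and its cell. A line with $s$ points of $X'\times Y'$ in one cell gives $\binom s3\geq s-2$ matches there. Summing over the incidences between lines and cells, the number $N$ of matches satisfies
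\begin{equation}\label{lower}
N\geq|X'||Y'|-4gm\geq\frac{g^2r^2}{16K^2}-8Kg^2r\geq\frac{g^2r^2}{32K^2}\geq\frac{k^2}{128K^2}.
\end{equation}

\emph{Step 3: there are few matches.} For $\tau>0$, let $N_\tau$ be the number of matches with $\rho(T)=\tau$, and hence $\rho(U)=1/\tau$. Let $u_\tau$ be the number of good triples of $X$ with $\rho=\tau$, and let $v_\tau$ be the number of good triples of $Y$ with $\rho=1/\tau$. Clearly $N_\tau\leq u_\tau v_\tau$.

We claim that also $N_\tau\leq mr^6$. There are at most $mr^6$ choices for the line $y=\beta-\alpha x$, where $\alpha>0$, and for the values $\rho(T^{-1})$ and $\rho(U^{-1})$. By \eqref{ratio}, these choices and $\tau$ determine
\[
p:=\frac{x_3}{x_1}>1\qquad\text{and}\qquad q:=\frac{\max U}{\min U}=\frac{\beta-\alpha x_1}{\beta-\alpha px_1}>1,
\]
where $T=\{x_1<x_2<x_3\}$. Therefore
\[
x_1=\frac{\beta(q-1)}{\alpha(pq-1)}
\]
is determined. Then $p$ determines $x_3$, the value $\tau$ determines $x_2$, and the line determines $U$. This proves the claim.

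Take the geometric mean of the two bounds on $N_\tau$ and apply the Cauchy--Schwarz inequality to obtain
\[
N\leq r^3\sqrt m\sum_\tau\sqrt{u_\tau v_\tau}\leq r^3\sqrt m\cdot kr^2=K^{1/2}k^{3/2}r^5 .
\]
With \eqref{lower} this gives $k^{1/2}\leq128\cdot257^5K^{35/2}$. So $K\geq c_0k^{1/35}$ for a suitable $c_0$.
\end{proof}

\begin{lemma}\label{three}
Suppose that three distinct sides of a convex polygon $Q$ each contain at least $k$ points of $A$ and at least $k$ points of $B$ in their relative interiors. If $C$ blocks $(A,B)$ then $|C|\geq c_0k^{36/35}$.
\end{lemma}

\begin{proof}
Call the sides $\sigma_1,\sigma_2,\sigma_3$, and choose sets $A_i\subseteq A$ and $B_i\subseteq B$ of $k$ points each in the relative interior of $\sigma_i$. Let $f_i$ be an affine function that is zero on $\sigma_i$ and positive on $Q\setminus\sigma_i$.

On the relative interior of $\sigma_1$ the ratio $f_3/f_2$ is positive. It is also injective there. Indeed, if it took a value $x$ twice, then $f_3-xf_2=\lambda f_1$ for some constant $\lambda$. Evaluating inside $\sigma_2$ would give $\lambda>0$, and evaluating inside $\sigma_3$ would give $\lambda<0$. The same holds with the indices permuted. So each of
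\[
X:=\tfrac{f_3}{f_2}(A_1),\qquad Y:=\tfrac{f_3}{f_1}(B_2),\qquad Z:=\tfrac{f_2}{f_1}(B_3),\qquad Z':=\tfrac{f_1}{f_2}(A_3)
\]
is a set of $k$ positive reals. We use these numbers as labels for the points.

The segment between the points labelled $x\in X$ and $y\in Y$ contains a point $v\in C$, which lies in the interior of $Q$. The affine function $xf_2+yf_1-f_3$ vanishes at both ends of the segment, and so
\[
xf_2(v)+yf_1(v)=f_3(v).
\]
In the same way, if $v$ lies between the points labelled $x\in X$ and $z\in Z$, or between those labelled $y\in Y$ and $z'\in Z'$, then respectively
\[
x^{-1}f_3(v)+zf_1(v)=f_2(v)\qquad\text{or}\qquad y^{-1}f_3(v)+z'f_2(v)=f_1(v).
\]
Every $f_i(v)$ is positive. Thus each of the three grids in Lemma~\ref{grids} is covered by at most $|C|$ lines of negative slope, and that lemma applies.
\end{proof}

\section{Points on Many Sides}

In this section all points of $A\cup B$ lie in the relative interiors of the sides of a convex polygon, and each side has equally many points of the two colours. If $|A|=W\geq1$ and each side has at most $k$ points of $A$, we call $(A,B)$ a \emph{$(W,k)$-boundary pair}. The $2W$ points are ordered cyclically around the polygon. A \emph{chord} is an $AB$-segment whose ends lie on different sides. Chords lie in the interior of the polygon, and two distinct chords meet if and only if they have four distinct ends that interleave in the cyclic order.

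We give two bounds. The first is a two-coloured form of the weighting argument in \cite{Matousek,DPT}.

\begin{lemma}\label{harmonic}
If $C$ blocks a $(W,k)$-boundary pair then $|C|\geq\frac W2\ln\frac{2W}{3k}$.
\end{lemma}

\begin{proof}
Define the \emph{length} of a chord to be the distance between its ends in the cyclic order, and give a chord of length $j$ the charge $1/j$. Suppose that a shortest chord through a point $v$ has length $j$. Each other chord through $v$ uses a different one of the $j-1$ points between its ends. So at most $j$ chords pass through $v$, and their total charge is at most $1$. Hence $|C|$ is at least the total charge of all chords.

Fix $a\in A$ on a side $\sigma$. For $1\leq j\leq W-k$, let $b_j$ be the $j$th point of $B$ clockwise after $\sigma$, so that $ab_j$ is a chord. Going clockwise from $a$ up to and including $b_j$, we meet at most $2k-1$ further points on $\sigma$. On later sides we meet $j$ points of $B$ and at most $j-1+k$ points of $A$. So $ab_j$ has length at most $2j+3k-2$. The total charge is therefore at least
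\[
W\sum_{j=1}^{W-k}\frac1{2j+3k-2}\geq\frac W2\ln\frac{2W+k}{3k}.\qedhere
\]
\end{proof}

The second bound is better when $W/k$ is of moderate size.

\begin{lemma}\label{zigzag}
If $C$ blocks a $(W,k)$-boundary pair then $|C|\geq2W-4k+3$.
\end{lemma}

\begin{proof}
We may assume that $W\geq2k$, since otherwise the bound is at most $1$. Thus at least two sides are occupied.

We grow an arc of cyclically consecutive points whose two ends have different colours. Start with two consecutive points of different colours, and draw the segment between them. Until the arc contains every point, proceed as follows. If one end is next to a point of its own colour outside the arc, add that point and draw the segment between the ends of the new arc. Otherwise the two outside neighbours of the ends have different colours, and so are distinct. Add both, draw the segment between them, and also join one of them to the neighbouring old end.

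This produces $2W-1$ distinct $AB$-segments, no two of which have interleaving ends. Discard each segment that joins two points on the same side that are not consecutive on that side. Such a segment joins the ends of one of our arcs. Either that arc lies in the side and has between $3$ and $2k$ points, or it omits only points of the side, between $1$ and $2k-2$ of them. The arcs have distinct sizes, so at most $4k-4$ segments are discarded. The remaining segments are pairwise disjoint, and each contains a point of $C$.
\end{proof}

\section{Vertex Connectivity}

We now return to visibility graphs. A \emph{minimum separation} is a partition $\{A,B,C\}$ of the vertex set with $|C|=\kappa$, with $1\leq|A|\leq|B|$, and with no edge between $A$ and $B$. One exists whenever $\kappa<\delta$, since the graph is then not complete. Collinear points weaken Theorem~\ref{noncrossing}, but they also lower the minimum degree.

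\begin{lemma}\label{degree}
Let $\{A,B,C\}$ be a minimum separation of a visibility graph. If a line contains a point of $B$ and at least $k+1$ points of $A$, then $\delta\leq|A|+\kappa-1-k$.
\end{lemma}

\begin{proof}
Every neighbour of a vertex in $A$ lies in $A\cup C$, so the inequality with $k=0$ always holds. Let $k\geq1$, and let $a$ and $a'$ be the extreme points of $A$ on the line. The ray from $a$ through $a'$ and the ray from $a'$ through $a$ cover the line. So one of them, say the first, contains a point of $B$, and hence a point of $C$. This ray contains at least $k+1$ points of $(A\cup C)\setminus\{a\}$, and $a$ is adjacent to at most one of them.
\end{proof}

\begin{proposition}\label{cut}
Let $\{A,B,C\}$ be a minimum separation of a visibility graph with $\kappa<\delta$, and let $B'\subseteq B$ with $|B'|=|A|$. Then $A\cup B'$ is not collinear. If the sides of $\conv(A\cup B')$ have weights $k_1\geq k_2\geq\cdots$ with respect to $(A,B')$, and $W=\sum_ik_i$, then
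\[
3\kappa\geq2\delta+1-(W-2k_1)\geq2\delta+1-\sum_{i\geq3}k_i .
\]
\end{proposition}

\begin{proof}
Let $n:=|A|$. If $A\cup B'$ were collinear, then Lemma~\ref{degree} with $k=n-1$ would give $\delta\leq\kappa$. So Theorem~\ref{noncrossing} applies, and with Observation~\ref{obs} it gives $\kappa\geq2n-1-W$. We also have $\delta\leq n+\kappa-1-k_1$; this is immediate if $k_1=0$ and follows from Lemma~\ref{degree} otherwise. Hence
\[
2\delta+1\leq(2n-1)+2\kappa-2k_1\leq3\kappa+W-2k_1 .
\]
The second inequality in the statement holds because $k_2\leq k_1$.
\end{proof}

\begin{theorem}\label{explicit}
Every non-collinear visibility graph satisfies $\kappa\geq\frac{4\delta+5}{7}$.
\end{theorem}

\begin{proof}
Since $\delta\geq2$, the bound holds if $\kappa=\delta$. Otherwise use the notation of Proposition~\ref{cut}. We claim that $\kappa\geq2(W-2k_1)+3$.

If $W=0$, then $\kappa\geq2|A|-1\geq3$ by Theorem~\ref{noncrossing}, since $A\cup B'$ is not collinear. If $W\geq1$, choose $k_i$ points of each colour in the relative interior of the $i$th side, for every $i$. They form a $(W,k_1)$-boundary pair blocked by $C$, and Lemma~\ref{zigzag} proves the claim.

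Proposition~\ref{cut} now gives $3\kappa\geq2\delta+1-\frac{\kappa-3}{2}$, that is, $7\kappa\geq4\delta+5$.
\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $\delta_0$ such that every visibility graph with minimum degree $\delta\geq\delta_0$ satisfies
\[
\kappa\geq\frac{2\delta+1}{3}-\frac{50\,\delta}{\ln\delta}.
\]
\end{theorem}

\begin{proof}
We may assume that $\kappa<\delta$. By Theorem~\ref{explicit}, we can make $\kappa$ as large as we need by the choice of $\delta_0$. Use the notation of Proposition~\ref{cut}, and let $R:=\sum_{i\geq3}k_i$. Since $x/\ln x$ is increasing for $x\geq3$, it suffices to prove that $R\leq150\kappa/\ln\kappa$.

For large $\kappa$ this is true if $R\leq\kappa^{71/72}$, so suppose that $R>\kappa^{71/72}$. Then $k_3\geq1$. Applying Lemma~\ref{three} to the three heaviest sides gives $k_3\leq(\kappa/c_0)^{35/36}$. Therefore, for large $\kappa$,
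\[
\frac{2R}{3k_3}\geq\tfrac23c_0^{35/36}\kappa^{1/72}\geq\kappa^{1/75}.
\]
For each $i\geq3$, choose $k_i$ points of each colour in the relative interior of the $i$th side. They form an $(R,k_3)$-boundary pair blocked by $C$. By Lemma~\ref{harmonic},
\[
\kappa\geq\frac R2\ln\frac{2R}{3k_3}\geq\frac{R\ln\kappa}{150},
\]
as required.
\end{proof}

\section{Vertex Connectivity without an Error Term}

When at most two sides have positive weight, Proposition~\ref{cut} gives exactly the conjectured bound. The following theorem records two such situations. The second extends the theorem of \cite{PPVW} on sets with no five collinear points.

\begin{theorem}\label{exact}
A non-collinear visibility graph satisfies $\kappa\geq\frac{2\delta+1}{3}$ if either
\begin{enumerate}
\item it has a minimum separation $\{A,B,C\}$ with $\conv(A)\cap\conv(B)=\emptyset$, or
\item at most two lines contain five or more of its vertices.
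\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\kappa<\delta$ and apply Proposition~\ref{cut}. A side of positive weight contains at least two points of each colour. In case (1), a line strictly separating $A$ from $B$ crosses the relative interior of every such side, so there are at most two of them. In case (2), such a side also contains a point of $C$, and hence at least five vertices, so again there are at most two. In both cases $\sum_{i\geq3}k_i=0$.
\end{proof}

Whether the error term in Theorem~\ref{main} can always be removed remains open. By Proposition~\ref{cut}, a counterexample to the conjecture of \cite{PPVW} would have $W>2k_1$, and so at least three sides of positive weight, for every minimum separation and every choice of $B'$.

\begin{thebibliography}{99}

\bibitem{DPT} A.~Dumitrescu, J.~Pach and G.~T\'oth, \emph{A note on blocking visibility between points}, Geombinatorics 19 (2009), 67--73.

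\bibitem{Elekes} G.~Elekes, \emph{On linear combinatorics I. Concurrency---an algebraic approach}, Combinatorica 17 (1997), 447--458.

\bibitem{GG} S.~K. Ghosh and P.~P. Goswami, \emph{Unsolved problems in visibility graphs of points, segments and polygons}, ACM Comput. Surv. 46 (2013); arXiv:1012.5187.

\bibitem{Matousek} J.~Matou\v{s}ek, \emph{Blocking visibility for points in general position}, Discrete Comput. Geom. 42 (2009), 219--223.

\bibitem{PPS1} J.~Pach, R.~Pinchasi and M.~Sharir, \emph{On the number of directions determined by a three-dimensional points set}, J. Combin. Theory Ser. A 108 (2004), 1--16.

\bibitem{PPS2} J.~Pach, R.~Pinchasi and M.~Sharir, \emph{Solution of Scott's problem on the number of directions determined by a point set in 3-space}, Discrete Comput. Geom. 38 (2007), 399--441.

\bibitem{PPVW} M.~S. Payne, A.~P\'or, P.~Valtr and D.~R. Wood, \emph{On the connectivity of visibility graphs}, Discrete Comput. Geom. 48 (2012), 669--681; arXiv:1106.3622.

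\bibitem{PW} A.~P\'or and D.~R. Wood, \emph{On visibility and blockers}, J. Comput. Geom. 1 (2010), 29--40.

\bibitem{Soberon} P.~Sober\'on, \emph{Blocking codimension-one simplices on the moment curve}, arXiv:2608.09829 (2026).

\bibitem{Solymosi} J.~Solymosi, \emph{On the number of sums and products}, Bull. London Math. Soc. 37 (2005), 491--494.

\bibitem{Ungar} P.~Ungar, \emph{$2N$ noncollinear points determine at least $2N$ directions}, J. Combin. Theory Ser. A 33 (1982), 343--347.

\end{thebibliography}

\end{document}
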